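\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\xb}{\bar{x}}

\begin{document}

\title{Nucleon Generalized Parton Distributions at Arbitrary Skewness\\ from Holographic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the helicity-independent nucleon generalized parton distributions of light-front holography to arbitrary skewness. The extension is explicit and keeps the holographic form factors, valence distributions and linear Regge trajectory exactly. We prove that it satisfies polynomiality and the complete set of positivity bounds. For a whole class of holographic inputs we also show that, up to an arbitrarily small sea, the positivity bound at zero skewness is the only obstruction to such an extension.
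\end{abstract}

\section{Introduction}

Generalized parton distributions (GPDs) are nonperturbative functions of a momentum fraction $x$, the skewness $\xi$ and the momentum transfer $t$. What is known about them comes from exclusive reactions, lattice QCD and models (see \cite{Diehl,Guo} for reviews). A model has to respect two general principles. Lorentz covariance makes the moments in $x$ polynomials in $\xi$, and the positivity of the norm imposes an infinite set of inequalities \cite{Pob1}. A realistic model should also reproduce the form factors and behave as $x^{-\alpha(t)}$ at small $x$.

Holographic models supply the last two properties. Vega, Schmidt, Gutsche and Lyubovitskij \cite{Vega} matched the soft-wall form factors of \cite{AC} to the GPD sum rules and found valence GPDs of the form $q(x)\,x^{-t/4\kappa^2}$. De T\'eramond et al.\ \cite{HLFHS} used the freedom to reparametrize $x$ in this matching to incorporate the counting rules and the $\rho$ trajectory, and obtained a good description of the valence distributions. Both results are restricted to $\xi=0$. The dependence on $\xi$ was studied in \cite{Traini,Rinaldi}. M\"uller \cite{Mueller17} continued the overlap of a holographic meson wave function to all $x$, but the resulting GPD has no Regge trajectory. The string-based GPDs of Mamo and Zahed \cite{MZ} have Regge behavior and polynomiality at any $\xi$, but positivity is not built into them.

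Outside holography, the two principles were reconciled by Pobylitsa \cite{Pob2}, and by the covariant extension of wave function overlaps \cite{HM,Chouika,Pion}. A Regge intercept can be included in this approach. To include a $t$-dependent trajectory, with positivity holding by construction, was stated as an unsolved problem in \cite[Sec.~2.1.4]{Mueller14}, and we know of no later solution. The recent nucleon analysis \cite{Capelo}, for example, imposes the positivity bound at $\xi=0$ and generates the skewness with a double distribution profile.

Here we solve this problem for the nucleon, with its physical mass and with both GPDs $H$ and $E$. In Theorem~\ref{T1} we give quark and antiquark GPDs that obey polynomiality and all positivity bounds on $H$ and $E$, and whose valence combinations at $\xi=0$ are exactly those of \cite{HLFHS}. The key observation is that the holographic transverse width is a Stieltjes function of $x$. It can therefore be evaluated at the mean of the initial and final momentum fractions without loss of positivity. Theorem~\ref{T2} treats a general class of holographic inputs.

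\section{GPDs in AdS/QCD at arbitrary skewness}

With $\bar p=(p+p')/2$, $\Delta=p'-p$, $t=\Delta^2$ and $\xi=-\Delta^+/2\bar p^+$, the GPDs of flavor $q$ are defined by
\begin{equation}\label{def}
\int\frac{dz^-}{4\pi}e^{ix\bar p^+z^-}\langle p'|\bar q(-\tfrac z2)\gamma^+q(\tfrac z2)|p\rangle
=\frac{1}{2\bar p^+}\bar u(p')\Big[\gamma^+H^q+\frac{i\sigma^{+\nu}\Delta_\nu}{2m_N}E^q\Big]u(p),
\end{equation}
where $z^+=\mathbf z_\perp=0$. The sum rules for the flavor form factors are $F_1^q=\int_{-1}^1dx\,H^q$ and $F_2^q=\int_{-1}^1dx\,E^q$. We write $H^q(x,\xi,t)=H_+(x,\xi,t)-H_-(-x,\xi,t)$, and likewise for $E^q$. The quark ($+$) and antiquark ($-$) parts vanish for $x<-|\xi|$. The valence GPDs are $H_v^q=H_+-H_-$ and $E_v^q=E_+-E_-$.

We use the variables $\xb=1-x$ and
\begin{equation}
x_{1}=\frac{x+\xi}{1+\xi},\quad x_{2}=\frac{x-\xi}{1-\xi},\quad r_i=1-x_i,\quad
X=\frac{x_1+x_2}{2}=\frac{x-\xi^2}{1-\xi^2},\quad R=1-X .
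\end{equation}
The region $|\xi|<x<1$ is the square $0<x_1,x_2<1$, and $r_1r_2=(1-\xi^2)R^2$. With $\bk_1=r_1\mathbf p_\perp$, $\bk_2=r_2\mathbf p'_\perp$ and $\bk=\bk_2-\bk_1$, the mass-shell conditions give
\begin{equation}\label{k2}
k^2=-t\,r_1r_2-m_N^2(x_1-x_2)^2 .
\end{equation}
For $x>|\xi|$, the matrix element (\ref{def}) times $\sqrt{r_1r_2}$ is the following matrix in the nucleon helicities \cite{Diehl}:
\begin{equation}\label{K}
\cK(x_1,\bk_1;x_2,\bk_2)=\cA+\frac{i(\bs\times\bk)_z}{2m_N}\,\cB,\qquad
\cA=\xb\Big[H-\frac{\xi^2}{1-\xi^2}E\Big],\qquad \cB=E .
\end{equation}
Inserting spectator states of fixed plus momentum in (\ref{def}) exhibits $\cK$ as a Gram matrix. The complete set of positivity bounds on $H$ and $E$ \cite{Pob1} says that $\cK$ is a \emph{positive kernel}:
\begin{equation}\label{pos}
\sum_{i,j}v_j^\dagger\,\cK(x_i,\bk_i;x_j,\bk_j)\,v_i\ge0
\end{equation}
for every finite set of $x_i\in(0,1)$, $\bk_i\in\mathbb R^2$ and $v_i\in\mathbb C^2$.

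We call a pair $(H,E)$ that vanishes for $x<-|\xi|$ \emph{admissible} if it has the following properties.
\begin{itemize}
\item[(i)] For $t\le0$ and $|\xi|<1$, the $x^j$ moments of $H$ and $E$ are even polynomials in $\xi$ of degree at most $j+1$. Those of $H+E$ have degree at most $j$.
\item[(ii)] All the inequalities (\ref{pos}) hold.
\item[(iii)] For $t<0$ and $\xi\neq0$, $H$ and $E$ are H\"older continuous in $x$ on $[-1,1]$.
\end{itemize}
Property (iii) covers the whole physical region with $\xi\ne0$. It makes the leading-order Compton form factors finite.

The holographic input is the following \cite{HLFHS}. The soft-wall form factor of twist $\tau$, with its poles on the $\rho$ trajectory $\alpha(t)=\frac12+\alpha't$, $\alpha'=1/4\kappa^2$, is a ratio of Euler beta functions,
\begin{equation}
F_\tau(t)=\frac{B(\tau-1,1-\alpha(t))}{B(\tau-1,\frac12)}=\int_0^1dx\,q_\tau(x)\,e^{tf(x)},\qquad
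q_\tau=\frac{(1-w)^{\tau-2}w^{-1/2}w'}{B(\tau-1,\frac12)} .
\end{equation}
Here $w(x)=x^{1-x}e^{-a\xb^2}$ and
\begin{equation}\label{f}
f(x)=\alpha'\ln\frac1w=\alpha'\xb^2\,[g(x)+a],\qquad g(x)=\frac{\ln(1/x)}{\xb}=\int_0^1\frac{dc}{1-c\xb}.
\end{equation}
The valence GPDs at zero skewness are
\begin{equation}\label{input}
\begin{aligned}
H_v^q(x,0,t)&=q_v(x)\,e^{tf(x)}, & q_v&=c_3q_3+c_4q_4,\\
E_v^q(x,0,t)&=e^q(x)\,e^{tf(x)}, & e^q&=d_4q_4+d_6q_6 .
\end{aligned}
\end{equation}
The coefficients depend on the flavor. We assume $c_3,c_4\ge0$, not both zero, and denote by $\tau_0$ the lowest twist with $c_{\tau}>0$.

To extend (\ref{input}), fix $0<\zeta<1$ and split $f/\xb^2=G_c+G_R$ into a bounded core and a Regge part. We define
\begin{equation}\label{split}
G_c(x)=\alpha'a+\alpha'\!\int_0^\zeta\!\frac{dc}{1-c\xb},\quad
G_R(x)=\alpha'\!\int_\zeta^1\!\frac{dc}{1-c\xb},\quad
P(x)=\frac{1}{\sqrt x\,\big(\sqrt x+\sqrt{1-\zeta\xb}\,\big)} .
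\end{equation}
The longitudinal wave functions are
\begin{equation}\label{wf}
\phi_\tau=\sqrt{\frac{\xb\,q_\tau}{PG_c}},\qquad \phi=\sqrt{c_{\tau_0}}\,\phi_{\tau_0},\qquad
\chi=\frac{e^q}{8m_NPG_c^2\,\phi}.
\end{equation}
With $\cG=P(X)\,G_c(X)\exp[(1-\xi^2)\,t f(X)]$, we set
\begin{equation}\label{main}
\begin{aligned}
\cA_v&=\cG\sum_{\tau=3,4}c_\tau\,\phi_\tau(x_1)\phi_\tau(x_2),\\
\cB_v&=4m_NG_c(X)\,\cG\,\big[\phi(x_1)\chi(x_2)+\chi(x_1)\phi(x_2)\big],\\
\cA_s&=4G_c(X)\big[1-G_c(X)k^2\big]\,\cG\,\chi(x_1)\chi(x_2).
\end{aligned}
\end{equation}
For quarks we take $(\cA,\cB)=(\cA_v+\cA_s,\cB_v)$, and for antiquarks $(\cA,\cB)=(\cA_s,0)$. By (\ref{K}) this gives the GPDs in closed form for $x>|\xi|$.

To reach all $x$, expand $\cA$ and $\cB$ at fixed $t$ in powers of $r_1$ and $r_2$, and apply term by term the map
\begin{equation}\label{Pi}
\Pi[r_1^mr_2^n]=\int_0^1d\lambda\,h_{m,n}(\lambda)\,\frac{\theta(\rho_\lambda-1)}{\rho_\lambda^{m+n}},\qquad
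h_{m,n}=\frac{\lambda^{m-1}(1-\lambda)^{n-1}}{B(m,n)},\qquad
\rho_\lambda=\frac{\lambda}{r_1}+\frac{1-\lambda}{r_2}.
\end{equation}
The GPDs are then
\begin{equation}\label{HE}
E=\Pi[\cB],\qquad H+E=\frac{1}{1-x}\,\Pi[\cA+R\,\cB].
\end{equation}
For $x\ge|\xi|$, Feynman's formula gives $\Pi[r_1^mr_2^n]=r_1^mr_2^n$, so (\ref{HE}) agrees with (\ref{K}). For $x<-|\xi|$ the integral vanishes. For $|x|<\xi$ it equals $r_1^mr_2^n\,I_{x_1/(x_1-x_2)}(n,m)$, where $I$ is the regularized incomplete beta function. This map is a power series version of the Laplace transform method of \cite{HM,Mueller17}, in the double distribution scheme of \cite{Pob2}.

Our main result concerns Eqs.~(\ref{main})--(\ref{HE}).

\begin{theorem}\label{T1}
Let $m_N>0$, $0\le a\le3$ and $0<\zeta<1$. The quark and antiquark GPDs defined by (\ref{main})--(\ref{HE}) are admissible. Their valence combinations reduce to (\ref{input}) at $\xi=0$, and for every $|\xi|<1$
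\begin{equation}\label{FF}
\int_{-1}^1dx\,H^q=c_3F_3(t)+c_4F_4(t),\qquad \int_{-1}^1dx\,E^q=d_4F_4(t)+d_6F_6(t).
\end{equation}
As $x\to0$, the functions $x^{\alpha(t)}H_\pm$ and $x^{\alpha(t)}E_\pm$ tend to finite limits independent of $\xi$, uniformly in $|\xi|\le x$. The antiquark density is
\begin{equation}\label{sea}
\bar q(x)=\frac{[e^q(x)]^2}{16m_N^2\,\xb^2G_c(x)\,c_{\tau_0}q_{\tau_0}(x)} .
\end{equation}
\end{theorem}

The proof is given in Sections~\ref{S21} and~\ref{S22}. The term $\cA_s$ is needed only to accommodate $E$. For $d_4=d_6=0$ the theorem gives an admissible GPD with a linear Regge trajectory and no sea.

We adopt the parameters of \cite{HLFHS}, $\kappa=548$ MeV and $a=0.531$, with $m_N=938$ MeV. The coefficients $(c_3,c_4,d_4,d_6)$ are $(\frac32,\frac12,1.432,0.241)$ for $u$ quarks and $(0,1,-1.063,-0.970)$ for $d$ quarks. The only new parameter is $\zeta$.

\subsection{Polynomiality and continuity}\label{S21}

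Let $W$ be the Banach algebra of real series $\sum c_{mn}r_1^mr_2^n$, with $m,n\in\{0,\frac12,1,\dots\}$ and finite norm
\[
\sum_{m,n}|c_{mn}|\,(1+m+n)^{1/4}.
\]
Let $W_1$ be the algebra of real series $F(x)=\sum_{n\ge0}F_n\xb^n$, with integer $n$ and finite norm $\sum|F_n|(1+n)^{1/4}$. It contains $\sqrt x$, $x\ln x$, $xg(x)$, and every real series with radius of convergence larger than one. If $F\in W_1$, then $F(x_1)$, $F(x_2)$ and $F(X)$ lie in $W$ and have the same norm as $F$.

\begin{lemma}\label{L1}
Suppose that for each $t\le0$ the functions $\cA$ and $\cB$ are symmetric in $r_1,r_2$ and belong to $(r_1r_2)^2X^{-\alpha(t)}W$. Then the series (\ref{HE}) converge and have properties (i) and (iii).
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(t)$ and $X^{-\alpha}=\sum_l b_lR^l$, where $|b_l|\le C(l+1)^{\alpha-1}$. Each series in (\ref{HE}) has the form $\sum b_lc_{mn}\Pi_{lmn}$, with $\Pi_{lmn}=\Pi[R^lr_1^mr_2^n]$, $m,n\ge2$ and $\sum|c_{mn}|(m+n)^{1/4}<\infty$. The function $\Pi_{lmn}\ge0$ is the integral (\ref{Pi}) with exponent $N=l+m+n$ and with the probability density
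\[
h=\sum_{i=0}^lp_i\,h_{m+i,\,n+l-i},\qquad p_i=2^{-l}\binom li\le\frac1{\sqrt{l+1}} .
\]
We have $\rho_\lambda=(1-y\xi)/(1-x)$ with $y=1-2\lambda$. The substitution $\rho_\lambda=1/(1-\beta)$ gives
\begin{equation}\label{mom}
\int_{-1}^1dx\,\frac{x^j\,\Pi_{lmn}}{1-x}=\int_0^1d\lambda\,h(\lambda)\int_0^1d\beta\,(1-\beta)^{N-1}\big[\beta+(1-\beta)y\xi\big]^j .
\end{equation}
This is a polynomial in $\xi$ of degree at most $j$, and it equals $1/N$ for $j=0$. Since $\alpha<1$, we have $\sum|b_lc_{mn}|/N<\infty$. The series therefore converge absolutely in $L^1(dx)$, uniformly in $\xi$, and the moments of $H+E$ are polynomials of degree at most $j$. The extra factor $1-x$ in $E$ raises the degree by at most one. The reflection $\xi\to-\xi$ exchanges $m$ and $n$ in (\ref{Pi}), so symmetric series give even GPDs. This proves (i).

Now let $\xi>0$ and $t<0$. The identity $h_{m,n}=(m+n-1)[I_\lambda(m-1,n)-I_\lambda(m,n-1)]$ makes the sum $\sum_ih_{m+i,n+l-i}$ telescope. Hence $h\le(N-1)/\sqrt{l+1}$. Integrating over $\rho_\lambda$ instead of $\lambda$, and differentiating (\ref{Pi}), we find
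\[
0\le\Pi_{lmn}\le\frac{1-x}{2\xi\sqrt{l+1}},\qquad
|\partial_x\Pi_{lmn}|=\Big|\frac{1}{2\xi}\,h\Big(\frac{\xi-x}{2\xi}\Big)-\frac{N\,\Pi_{lmn}}{1-x}\Big|\le\frac{N}{2\xi\sqrt{l+1}},
\]
where $h=0$ outside $[0,1]$. For $0<\eta\le1$ it follows that
\[
|\Pi_{lmn}(x)-\Pi_{lmn}(x')|\le\frac{N^\eta\,|x-x'|^\eta}{\xi\sqrt{l+1}} .
\]
Choose $0<\eta<\min(\frac14,-\alpha't)$. Since $N\le(l+1)(m+n)$ and $\sum_l(l+1)^{\alpha-3/2+\eta}<\infty$, the series converge in the H\"older norm. The factor $1/(1-x)$ in (\ref{HE}) is harmless, because near $x=1$ the series are $\xb^4$ times convergent power series in $\sqrt{\xb}$.
\end{proof}

To apply the lemma we isolate the Regge factor,
\begin{equation}\label{Regge}
\cR=P(X)\,e^{t\,r_1r_2G_R(X)},\qquad \cG=\cR\;G_c(X)\,e^{t\,r_1r_2G_c(X)} .
\end{equation}

\begin{lemma}\label{L2}
One has $\cR\in X^{-\alpha(t)}W$. For $0\le a\le3$, the functions $\phi_3$, $\phi_4$ and $\chi$ belong to $\xb^2W_1$.
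\end{lemma}

\begin{proof}
Put $D=(r_2-r_1)/2$, so that $r_1r_2=R^2-D^2$. Then
\begin{equation}\label{log}
r_1r_2\,g(X)=-\ln X+X\ln X-\sum_{l\ge0}\frac{D^2R^l}{l+1}.
\end{equation}
The absolute values of the coefficients of $DR^l$ add up to $\frac12\sum_i|p_i-p_{i-1}|=\max_ip_i\le(l+1)^{-1/2}$. Writing $D^2R^l=(DR^{\lfloor l/2\rfloor})(DR^{\lceil l/2\rceil})$, we get $\|D^2R^l\|\le2(l+3)^{1/4}/(l+1)$. So the series in (\ref{log}) converges in $W$, and $e^{\alpha't\,r_1r_2g(X)}\in X^{-\alpha't}W$. Moreover $G_R-\alpha'g=\alpha'a-G_c$ and $\sqrt x\,P=(\sqrt{1-\zeta\xb}-\sqrt x)/[(1-\zeta)\xb]$ belong to $W_1$. This proves the first claim.

For the second we use Wiener's lemma \cite{Rudin}. The characters of the complexified algebra $W_1$ are the evaluations at points of the disc $|\xb|\le1$, so an element $F$ without zeros there is invertible. The path $\sum F_ns^n\xb^n$, $0\le s\le1$, joins it to a constant through invertible elements, so it has a logarithm. If $F$ is positive at $x=1$, then $F^{\pm1/2}\in W_1$. We call such an $F$ a unit.

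In this disc, for $x\neq0$, the integral in (\ref{f}) gives
\begin{equation}\label{gb}
\mathrm{Re}\,g\ge\tfrac12,\qquad |\mathrm{Im}\,g|\le\int_0^1dc\,\Big|\frac{d}{dc}\arg(1-c\xb)\Big|=|\arg x|\le\frac\pi2 .
\end{equation}
The function $G_c=\alpha'[a+\zeta g(1-\zeta\xb)]$ is therefore a unit. So is $\sqrt x\,P$, whose reciprocal is finite throughout the disc. Next, $w=xe^\psi$ with $\psi=-x\ln x-a\xb^2\in W_1$, and
\begin{equation}\label{qfac}
B(\tau-1,\tfrac12)\,q_\tau=x^{-1/2}\,\xb^{2\tau-3}\,e^{\psi/2}\,\big[1+x(g+2a)\big]\Big(\frac{1-w}{\xb^2}\Big)^{\tau-2}.
\end{equation}
The square bracket equals $1$ at $x=0$. Elsewhere in the disc it is $x$ times $1/x+g+2a$, which has positive real part. Hence it is a unit.

The function $(1-w)/\xb^2\in W_1$ equals $1$ at $x=0$ and $1+a$ at $x=1$. At any other point of the disc, a zero would require $L=\xb^2(g+a)=-\xb\ln x+a\xb^2$ to be a multiple of $2\pi i$. But $L\ne0$ by (\ref{gb}). Also, since $|\mathrm{Im}\,x|\le\min(|x|,1)$ and $|x|\le2$,
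\[
|\mathrm{Im}\,L|\le|\mathrm{Im}\,x|\,\big|\ln|x|\big|+|\arg x|+a\le1+\frac\pi2+3<2\pi .
\]
Thus $q_\tau$ is $x^{-1/2}\xb^{2\tau-3}$ times a unit. By (\ref{wf}), $\phi_\tau$ is $\xb^{\tau-1}$ times a unit, and $\chi\in\xb^{6-\tau_0}W_1\subset\xb^2W_1$.
\end{proof}

By (\ref{k2}), $k^2$ is a polynomial in $r_1$ and $r_2$. Lemma~\ref{L2} then shows that the three functions (\ref{main}) satisfy the hypothesis of Lemma~\ref{L1}, which gives (i) and (iii).

At $\xi=0$ we have $x_1=x_2=X=x$, and inserting (\ref{wf}) into (\ref{main}) gives (\ref{input}) and (\ref{sea}). The lowest moments are even polynomials of degree at most one, hence constants, which gives (\ref{FF}). Finally, elements of $W$ are continuous at $r_1=r_2=1$, and $X/x\to1$ as $x\to0$ uniformly in $|\xi|\le x$. This gives the Regge limit. Only property (ii) remains.

\subsection{Positivity in impact space}\label{S22}

We use the standard properties of positive kernels. A product $F(x_1)F(x_2)$ with real $F$ is positive, and so is $e^{i\bk\cdot\bb}$. Positivity is preserved by sums, integrals with nonnegative weight, pointwise limits, and multiplication by a positive scalar kernel (Schur's theorem). In particular, the exponential of a positive scalar kernel is positive. Any Laplace transform $\int d\mu(s)\,e^{-sX}$ with $d\mu\ge0$ is positive, an example being $1/(X+\sigma)$ with $\sigma\ge0$.

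A Stieltjes function has the form $S(x)=s_0+\int_0^\infty d\mu(\sigma)/(x+\sigma)$ with $s_0\ge0$ and $d\mu\ge0$. Both $G_c$ and $G_R$ are Stieltjes functions, because $1-c\xb=c\,(x+1/c-1)$. The next lemma is related to the construction of covariance functions in \cite{Gneiting}.

\begin{lemma}\label{L3}
Let $S\neq0$ be a Stieltjes function. For every $b$, the kernel
\begin{equation}\label{Lam}
\Lambda_S(b)=\frac1{4\pi}\exp\Big[-\frac{b^2}{4S(X)}-m_N^2\,S(X)\,(x_1-x_2)^2\Big]
\end{equation}
is positive in $x_1,x_2$. The Regge factor $\cR$, with $t$ given by (\ref{k2}), is a positive kernel in $(x_1,\bk_1)$, $(x_2,\bk_2)$.
\end{lemma}

\begin{proof}
The reciprocal of a nonzero Stieltjes function is a Bernstein function, and for a Bernstein function $F$ and $s\ge0$, $e^{-sF}$ is the Laplace transform of a nonnegative measure \cite[Chs.~1, 3 and 7]{SSV}. So $e^{-b^2/4S(X)}$ is positive.

For the mass term we use
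\[
-\frac{(x_1-x_2)^2}{X+\sigma}=-2(x_1+\sigma)-2(x_2+\sigma)+\frac{4(x_1+\sigma)(x_2+\sigma)}{X+\sigma}.
\]
The last term is a positive kernel, and the first two exponentiate to a product $F(x_1)F(x_2)$. The exponential of any nonnegative multiple of the left side is therefore positive. The same holds for $-(x_1-x_2)^2=-x_1^2-x_2^2+2x_1x_2$. Approximating the integral over $\sigma$ by finite sums proves the first claim.

By (\ref{k2}),
\begin{equation}\label{FT}
\int d^2b\;e^{i\bk\cdot\bb}\,\Lambda_S(b)=S(X)\,e^{t\,r_1r_2S(X)} ,
\end{equation}
so the right side is positive. Taking $S=G_R$, it remains to show that $P(X)/G_R(X)$ is positive. Let $Z=\zeta+(1-\zeta)/x$. Then $G_R=\alpha'\ln Z/\xb$ and $P=(\sqrt Z-1)/[(1-\zeta)\xb]$, so that
\[
\frac{P}{G_R}=\frac{1}{\alpha'(1-\zeta)}\int_0^{1/2}ds\,Z^s,\qquad
Z(X)^s=\zeta^s\exp\Big[s\int_0^{1/\zeta-1}\frac{d\sigma}{X+\sigma}\Big].
\]
The last expression is a positive kernel for each $s\ge0$.
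\end{proof}

Now introduce the Hermitian matrix $\Psi(x,\bb)=\phi(x)+\chi(x)\,(\bs\times\bb)_z$. Inserting $\bb$ or $b^2$ into the integral (\ref{FT}) multiplies the result by $2iS\bk$ or $4S(1-Sk^2)$, respectively. Since $(\bs\times\bb)_z^2=b^2$, the kernels (\ref{K}) of the quark and antiquark GPDs (\ref{main}) are
\begin{equation}
\begin{aligned}
\cK_+&=\cR\int d^2b\;e^{i\bk\cdot\bb}\,\Lambda_{G_c}(b)\Big[\Psi(x_2,\bb)^\dagger\,\Psi(x_1,\bb)+\sum_{\tau\ne\tau_0}c_\tau\,\phi_\tau(x_1)\phi_\tau(x_2)\Big],\\
\cK_-&=\cR\int d^2b\;e^{i\bk\cdot\bb}\,\Lambda_{G_c}(b)\,b^2\,\chi(x_1)\chi(x_2).
\end{aligned}
\end{equation}
Every factor is a positive kernel. This proves (ii) and completes the proof of Theorem~\ref{T1}. \qed

\paragraph{The usual profile ansatz violates positivity.}
Suppose one extends $q(x)e^{tf(x)}$, with $E=0$, by a $t$-independent double distribution profile that is positive inside its support \cite{Rad}. For $0<\xi<x$, $\cA$ is then an integral of $e^{tf(\beta)}$ over $x_2<\beta<x_1$ with positive weight. As $f$ is strictly decreasing, its Fourier transform in $\bk$ behaves at large $b$ as $\exp[-b^2r_1r_2/4f(x_2)+o(b^2)]$. The Cauchy--Schwarz inequality implied by (\ref{pos}) would bound it by a constant times
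\[
\exp\Big[-\frac{b^2}{8}\Big(\frac{r_1^2}{f(x_1)}+\frac{r_2^2}{f(x_2)}\Big)\Big]\le\exp\Big[-\frac{b^2\,r_1r_2}{4\sqrt{f(x_1)f(x_2)}}\Big].
\]
This is impossible, since $f(x_2)>f(x_1)$.

\paragraph{A sea is necessary.}
Let $q(x,b_\perp)$ and $e(x,b_\perp)$ be the Fourier transforms of $H(x,0,-\Delta_\perp^2)$ and $E(x,0,-\Delta_\perp^2)$. The impact parameter is related to our variable by $b_\perp=\xb\,b$. For $x_1=x_2$, (\ref{pos}) reduces to Burkardt's bound \cite{Burkardt},
\begin{equation}\label{Burk}
q(x,b_\perp)\ge\frac{1}{2m_N}\,\Big|\frac{\partial e(x,b_\perp)}{\partial b_\perp}\Big| .
\end{equation}
Without antiquarks, (\ref{input}) would need $q_v\ge|e^q|\,b_\perp/(4m_Nf)$ for all $b_\perp$. This fails, as it does whenever $H$ and $E$ have the same Gaussian profile \cite{DFJK}, which is also the case in \cite{Vega}. Adding the bounds (\ref{Burk}) for quarks and antiquarks and integrating over the transverse plane gives
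\[
q_v+2\bar q\ge\frac{\sqrt\pi\,|e^q|}{4m_N\sqrt f} .
\]
With $c_3=0$ for $d$ quarks, this forces a hard tail $\bar d\gtrsim\xb^4$ on any completion of (\ref{input}). The sea (\ref{sea}) behaves as $\xb^3$ if $c_3=0$, and as $\xb^5$ if $c_3>0$.

\paragraph{The sea fits within the momentum sum rule.}
For $a=0.531$ we have $x-w\le x\,[a\xb^2-x\ln(1/x)]$. The right side is negative for $\frac14\le x<1$, because $\ln(1/x)\ge2\xb/(1+x)$. For $x\le\frac14$ it is at most $x(a-2.31x)<0.031$. Since $\int dx\,w\,q_\tau=1/(2\tau-1)$, we get $\int dx\,xq_3<0.231$ and $\int dx\,xq_4<0.174$.

As $\zeta\to1$, $\xb^2G_c$ increases to $f$. With $\bar w=1-w$ we have
\[
f\ge\alpha'\bar w\,T,\qquad T=1+\tfrac56\bar w^2+\tfrac9{20}\bar w^4,\qquad q_4=\tfrac54\bar w\,q_3,\qquad q_6=\tfrac{21}{16}\bar w^2q_4 .
\]
The parameters quoted above give $16m_N^2\alpha'>11.7$ and
\[
(e^u/q_4)^2\le(1.432+0.317\,\bar w^2)^2\le2.1\,T,\qquad (e^d/q_4)^2\le(1.063+1.274\,\bar w^2)^2\le2.4\,T .
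\]
The limit of (\ref{sea}) therefore obeys $\bar u\le0.15\,q_4$ and $\bar d\le0.26\,q_3$. By dominated convergence, the momentum fraction of the sea, $2\int dx\,x(\bar u+\bar d)$, is below $0.18$ for $\zeta$ close enough to one. The valence quarks carry less than $0.61$, so more than a fifth of the momentum is left for gluons.

\subsection{General holographic input}

The sea (\ref{sea}) was chosen to give closed formulas. We now show that any input of holographic type that satisfies (\ref{Burk}) can be used instead. Let $f_j$ be the function (\ref{f}) with $a$ replaced by $a_j\ge0$. Consider quark or antiquark GPDs of the form
\begin{equation}\label{class}
H(x,0,t)=\frac{\xb^3}{\sqrt x}\sum_{j=1}^J\hat q_j(x)\,e^{tf_j(x)},\qquad
E(x,0,t)=\frac{\xb^4}{\sqrt x}\sum_{j=1}^J\hat e_j(x)\,e^{tf_j(x)},
\end{equation}
with arbitrary $\hat q_j,\hat e_j\in W_1$. Fix $a_0\ge5$ larger than $a_1,\dots,a_J$.

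\begin{theorem}\label{T2}
The functions (\ref{class}) satisfy (\ref{Burk}) for all $0<x<1$ and all $b_\perp$ if and only if, for every $\epsilon>0$, the pair
\begin{equation}\label{eps}
H(x,0,t)+\epsilon\,x^{-1/2}\,\xb^3\,e^{tf_0(x)},\qquad E(x,0,t)
\end{equation}
is the value at $\xi=0$ of an admissible pair.
\end{theorem}

If the same $\epsilon$ term is added for quarks and antiquarks, it changes neither the valence GPDs at $\xi=0$ nor the form factors.

\begin{proof}
An admissible pair satisfies (\ref{Burk}), and letting $\epsilon\to0$ proves one direction.

For the converse, let $G_j$ be the core (\ref{split}) with $a$ replaced by $a_j$. At $x_1=x_2=x$, the kernel (\ref{K}) of the pair (\ref{eps}) is $\cR$ times the Fourier transform of a matrix function of $(\bs\times\bb)_z$. Let $b\in\mathbb R$ now denote the eigenvalue of $(\bs\times\bb)_z$, which has either sign. The corresponding eigenvalue of this matrix function is $\xb^4\Lambda_{G_0}(b)\,S_b(x)$, where
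\begin{equation}\label{Sb}
S_b=\frac{1}{\sqrt x\,PG_0}\Big[\epsilon+\sum_{j=1}^J\vartheta_j\Big(\hat q_j+\frac{v\,\vartheta_j\,\hat e_j}{4m_N}\Big)e^{-\alpha'(a_0-a_j)\vartheta_jv^2/4}\Big],\qquad
\vartheta_j=\frac{G_0}{G_j},\quad v=\frac b{G_0}.
\end{equation}

\emph{Step 1: choice of $\zeta$.} At $\zeta=1$ we have $G_j=f_j/\xb^2$, and (\ref{Burk}) says that the sum in (\ref{Sb}) is nonnegative for all real $v$ and, by continuity, all $x\in[0,1]$. As $\zeta\to1$, each $\vartheta_j\ge1$ decreases to a continuous function on $[0,1]$. The convergence is uniform by Dini's theorem. The sum depends continuously on the $\vartheta_j$, uniformly in $x$ and $v$. We can therefore fix $\zeta<1$ such that it is at least $-\epsilon/2$ everywhere. Then $S_b$ is strictly positive on $[0,1]$.

\emph{Step 2: large $b$.} The exponent in (\ref{Sb}) equals $-b^2\alpha'(a_0-a_j)/(4G_0G_j)$. For complex $|\xb|<1/\zeta$ the $G_j$ are holomorphic, and (\ref{gb}) gives $\mathrm{Re}\,G_j>0$ and
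\[
\mathrm{Re}\,(G_0G_j)\ge\alpha'^2\big(\tfrac52\zeta-\tfrac14\pi^2\zeta^2\big)>0 .
\]
By Cauchy's estimates on the circle $|\xb|=\zeta^{-1/2}$, the exponentials in (\ref{Sb}) and $e^{-b^2/4G_0}$ have $W_1$ norm at most $Ce^{-\delta b^2}$ for some $\delta>0$. Hence $b\mapsto S_b$ is a continuous map from the compact interval $[-\infty,\infty]$ to $W_1$, and all its values are strictly positive on $[0,1]$.

\emph{Step 3: extension to $x_1\ne x_2$.} Given $b_*\in[-\infty,\infty]$, put $\mu=\frac13\min_xS_{b_*}$. Polynomials are dense in $W_1$, so there is a polynomial $Q$ with $\|S_b-\mu-Q\|<\mu/2$ for all $b$ in a neighborhood of $b_*$. The binomial series gives $\varphi_b=\sqrt{S_b-Q}\in W_1$, with norm at most $2\sqrt\mu$. The polynomial $Q$ is strictly positive on $[0,1]$. By Bernstein's theorem \cite{PR}, such a polynomial is a finite sum $\sum Q_{il}\,x^i\xb^l$ with $Q_{il}\ge0$. The kernel
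\[
\varphi_b(x_1)\varphi_b(x_2)+\sum_{i,l}Q_{il}\,(x_1x_2)^{i/2}(r_1r_2)^{l/2}
\]
is symmetric and positive, belongs to $W$, and equals $S_b$ at $x_1=x_2$. Finitely many of these neighborhoods cover $[-\infty,\infty]$. A partition of unity in $b$ then yields a kernel $\Sigma_b$ with the same properties for all $b$, and with bounded norm.

\emph{Step 4: the GPDs.} The kernel $K_b=(r_1r_2)^2\Lambda_{G_0}(b)\,\Sigma_b$ is positive by Lemma~\ref{L3}, and $\|K_b/(r_1r_2)^2\|\le Ce^{-\delta b^2}$. Define
\begin{equation}\label{gen}
\cA=\pi\,\cR\int_{-\infty}^\infty db\,|b|\,J_0(kb)\,K_b,\qquad
\cB=2\pi m_N\,\cR\int_{-\infty}^\infty db\,|b|\,\frac{J_1(kb)}{k}\,K_b .
\end{equation}
Performing the angular integral shows that the corresponding kernel (\ref{K}) is
\[
\cK=\cR\int d^2b\;e^{i\bk\cdot\bb}\sum_\pm K_{\pm|\bb|}\;\frac12\Big[1\pm\frac{(\bs\times\bb)_z}{|\bb|}\Big].
\]
The matrices on the right are orthogonal projectors, so (ii) holds. At $x_1=x_2$ we recover (\ref{eps}) by construction.

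The functions $J_0(kb)$ and $J_1(kb)/k$ are power series in $k^2\in W$, with norm at most $(1+|b|)\exp(|b|\,\|k^2\|^{1/2})$. The integrals in (\ref{gen}) therefore converge in $(r_1r_2)^2W$. Since $\cR\in X^{-\alpha(t)}W$ by Lemma~\ref{L2}, Lemma~\ref{L1} gives (i) and (iii).
\end{proof}

By (\ref{qfac}), the class (\ref{class}) contains the valence GPDs (\ref{input}). It also contains those of \cite{Vega} after the change of variable $x\to w(x)$ in the sum rules. Indeed, their forward limits become $w'\in\xb W_1$ times polynomials in $w$, divisible by $1-w$ for $H$ and by $(1-w)^2$ for $E$. The sum in (\ref{Sb}) is bounded, so a large enough sea of the form appearing in (\ref{eps}) always restores (\ref{Burk}). The form factors of \cite{AC} are thus also reproduced exactly by admissible GPDs.

\section{Conclusions}

We have extended the holographic nucleon GPDs $H$ and $E$ from $\xi=0$ to all $x$ and $|\xi|<1$. The result keeps the form factors and valence distributions of \cite{HLFHS}, and follows the linear $\rho$ trajectory up to the line $x=\xi$. It is continuous for $\xi\ne0$ in the physical region and satisfies polynomiality and every positivity bound on $H$ and $E$. This settles the problem raised in \cite{Mueller14}. Within the class (\ref{class}), nonzero skewness imposes no condition on the input beyond Burkardt's bound, up to an arbitrarily small sea.

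The extension is a consistent completion of the holographic input at its initial scale. It is not derived from the five-dimensional action, and it is not unique: $\zeta$ can be varied and a $D$-term can be added. Gluons, a Pomeron component of the sea and a comparison with Compton scattering data have not been considered.

\end{document}
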